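\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}

\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\alt}{\operatorname{alt}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Wh}{\left(\ind^G_N\Psi\right)^K}

\title{The twisted Satake isomorphism via double cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Gurevich's theorem that the spherical Whittaker
space of a split adjoint $p$-adic group is, as a Hecke module, the
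skew-invariant part of the group algebra of the coweight lattice.
The proof uses the standard decompositions of the group and one matrix
identity in $\SL_2$. It does not use the Bernstein presentation or
intertwining operators. The Casselman--Shalika formula follows.
\end{abstract}

\maketitle

\section{Introduction}

The Casselman--Shalika formula expresses an unramified Whittaker function
through the irreducible characters of the dual group. Gurevich \cite{G}
derived it from a description of the compactly supported spherical
Whittaker functions as a Hecke module. The purpose of this note is to
obtain that description directly from double coset decompositions.

Let $G$ be a split adjoint group over a non-archimedean local field, with
Borel subgroup $B=TN$, hyperspecial subgroup $K$, Weyl group $W$ and
coweight lattice $\Lambda$. Let $I\subset K$ be the Iwahori subgroup
opposite to $B$, and let $\Psi$ be a non-degenerate character of $N$ of
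conductor $1$. A function in $C_c(G/K)$ can be integrated along $N$ with or
without $\Psi$. This gives the twisted Satake map $S_\Psi$, with values in
$\Wh$, and the Satake map $S$, with values in $\C[\Lambda]$. The latter
identifies $H_K=C_c(K\backslash G/K)$ with $\C[\Lambda]^W$. Write
$\C[\Lambda]^{W,-}$ for the skew-invariant elements of $\C[\Lambda]$ and
$\alt$ for the signed sum over $W$.

\begin{Thm}[Gurevich]\label{intro}
There is a unique linear map $j$ for which the square
$$
\begin{CD}
C_c(I\backslash G/K) @>{S_\Psi}>> \Wh\\
@V{S}VV @VV{j}V\\
\C[\Lambda] @>{\alt}>> \C[\Lambda]^{W,-}
\end{CD}
$$
commutes. It is an isomorphism of modules over $H_K\simeq\C[\Lambda]^W$.
\end{Thm}

The Casselman--Shalika formula is deduced from this in
Section \ref{CS:section}. The formula was found by Shintani \cite{Sh} for
$\GL_n$ and proved in general in \cite{CS}, using intertwining operators and
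the uniqueness of Whittaker functionals; see also \cite{HKP}. Its
reformulation in \cite{FGKV} led to proofs by perverse sheaves
\cite{FGV,NP}. For groups with a minuscule coweight, Chhaibi \cite{Ch}
obtained it from the reflection principle for a random walk.

The arguments closest to ours rest on the Bernstein presentation of the
Iwahori--Hecke algebra. The proof in \cite{G}, extended to unramified groups
in \cite{GK}, uses Bernstein's elements $\theta_\mu$, their commutation
relation with the simple reflections, and Savin's theorem \cite{S} that the
$\theta_\mu\ast 1_K$ form a basis of $C_c(I\backslash G/K)$ which $S$ carries
to the monomials. The recent proof of Luo \cite{L} combines the Bernstein
presentation with the description of the Iwahori-fixed vectors in
$\ind_N^G\Psi$ (due to \cite{ChS} for split groups) and an identity
from \cite{BBF}.

Our proof needs none of these results. Let $f_\mu$ be the characteristic
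function of the double coset $It_\mu K$, where $t_\mu\in T$ represents
$\mu\in\Lambda$. If $\mu$ is strictly dominant, this double coset lies
in $Nt_\mu K$, and the two routes around the square agree on $f_\mu$ for the
evident choice of $j$. If $s$ is a simple reflection, then $f_\mu+f_{s\mu}$
is left invariant under a copy of $\SL_2(\cO)$, and both routes kill every
such function. So the two routes agree on all the $f_\mu$. As the other three
arrows are $H_K$-linear and $S_\Psi$ is onto, $j$ is $H_K$-linear.

The square, the computation for strictly dominant $\mu$ and the vanishing of
$S_\Psi$ on parahoric invariants come from \cite{G}; we prove them again
below. The vanishing of $\alt\circ S$ is the classical symmetry of the Satake
transform \cite{Sa,Ca} for a Levi subgroup of semisimple rank one, and we
prove it too. The contribution of this note is to apply the two vanishing
statements to the same functions $f_\mu+f_{s\mu}$. One then never has to
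invert $S$ on $C_c(I\backslash G/K)$, or to compute $S(f_\mu)$ for
non-dominant $\mu$, and the Iwahori--Hecke algebra drops out of the argument.

\section{Notations}\label{notations}

Let $F$ be a non-archimedean local field with ring of integers $\cO$,
uniformizer $\varpi$ and residue field of order $q$. We take the split
adjoint group $G$, its split maximal torus $T$ and the opposite Borel
subgroups $B=TN$ and $\bar B=T\bar N$ to be defined over $\cO$, and use the
same letters for their $F$-points. Put $K=G(\cO)$, and let $I\subset K$
consist of the elements whose reduction modulo $\varpi$ lies in $\bar B$. Set
$$N_0=N\cap K,\qquad N_1=N\cap I,\qquad \bar N_0=\bar N\cap K.$$
The Haar measures on $G$ and $N$ give volume one to $K$ and $N_0$.

We write $R$ for the positive roots, $\Delta$ for the simple roots and
$\Lambda=X_*(T)$. The dominant and strictly dominant coweights form the sets
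$\Lambda^+$ and $\Lambda^{++}$. As $G$ is adjoint, the half sum $\rho$ of
the positive coroots lies in $\Lambda$, and $\Lambda^{++}=\Lambda^++\rho$.
Put $t_\mu=\mu(\varpi)$. The modular character is given by
$$d(tnt^{-1})=\delta(t)\,dn,\qquad
\delta(t_\mu)=q^{-\sum_{\alpha\in R}\langle\alpha,\mu\rangle}.$$

For $\alpha\in R$ let $\varphi_\alpha:\SL_2\to G$ be a root homomorphism
defined over $\cO$. Put $K_\alpha=\varphi_\alpha(\SL_2(\cO))$ and
$$
x_\alpha(r)=\varphi_\alpha\begin{pmatrix}1&r\\0&1\end{pmatrix},\quad
x_{-\alpha}(r)=\varphi_\alpha\begin{pmatrix}1&0\\r&1\end{pmatrix},\quad
\dot s_\alpha=\varphi_\alpha\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
$$
Then $\dot s_\alpha$ represents the reflection $s_\alpha\in W$, and
$t_\mu x_{\pm\alpha}(r)t_\mu^{-1}
=x_{\pm\alpha}(\varpi^{\pm\langle\alpha,\mu\rangle}r)$.
The groups $N_0$, $N_1$ and $\bar N_0$ are generated respectively by the
$x_\alpha(\cO)$, the $x_\alpha(\varpi\cO)$ and the $x_{-\alpha}(\cO)$, with
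$\alpha\in R$. Therefore
\begin{equation}\label{contract}
t_\mu N_0t_\mu^{-1}\subset N_1,\qquad
t_\mu^{-1}\bar N_0t_\mu\subset \bar N_0\qquad(\mu\in\Lambda^{++}).
\end{equation}

We quote three standard decompositions \cite[\S2]{IM}; see also \cite{Ca}.
\begin{itemize}
\item \emph{Iwasawa decomposition:} $G=\bigsqcup_{\mu\in\Lambda}Nt_\mu K$.
\item \emph{Iwahori factorization:} $I=N_1\,(T\cap K)\,\bar N_0$.
\item \emph{Bruhat decomposition:} $G=\bigcup_x IxI$, where $x$ runs over
the normalizer of $T$. For $\alpha\in\Delta$ the set
$I_\alpha=I\cup I\dot s_\alpha I$ is a group containing $K_\alpha$, and
$\dot s_\alpha Ix\subset IxI\cup I\dot s_\alpha xI$ for all such $x$.
\end{itemize}

Finally, $\Psi$ is a non-degenerate character of $N$ of conductor $1$. Thus
it is trivial on the non-simple root subgroups, and for $\alpha\in\Delta$ it
is trivial on $x_\alpha(\varpi\cO)$ but not on $x_\alpha(\cO)$. In particular
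it is trivial on $N_1$.

\section{Functions on the coweight lattice}

The group algebra $\C[\Lambda]$ has the basis $e^\mu$, $\mu\in\Lambda$. Put
$$\alt(a)=\sum_{w\in W}(-1)^{l(w)}w(a),\qquad r_\mu=\alt(e^\mu).$$
The map $\alt$ is $\C[\Lambda]^W$-linear and kills every element fixed by a
simple reflection. It takes values in
$$\C[\Lambda]^{W,-}=\{a\in\C[\Lambda]:\ w(a)=(-1)^{l(w)}a
\text{ for all }w\in W\}.$$

Each $W$-orbit in $\Lambda$ contains exactly one dominant coweight. Either it
is strictly dominant and has trivial stabilizer, or it is fixed by a simple
reflection. Hence the $r_\mu$ with $\mu\in\Lambda^{++}$ are a basis of
$\C[\Lambda]^{W,-}$.

For $\lambda\in\Lambda^+$ let $a_\lambda$ be the character of the irreducible
representation $V_\lambda$ of the dual group with highest weight $\lambda$.
The $a_\lambda$ are a basis of $\C[\Lambda]^W$, and Weyl's character formula
reads
\begin{equation}\label{weyl}
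r_\rho\,a_\lambda=r_{\lambda+\rho}.
\end{equation}

\section{Hecke modules}

\subsection{The spherical Hecke algebra}
The algebra $H_K=C_c(K\backslash G/K)$ acts on right $K$-invariant functions
by
$$(f\ast h)(g)=\int_G f(gy^{-1})h(y)\,dy.$$
Its unit is the characteristic function $1_K$. The Satake map
$S:C_c(G/K)\to\C[\Lambda]$ is
$$S(f)=\sum_{\mu\in\Lambda}
\Big(\delta^{-1/2}(t_\mu)\int_Nf(nt_\mu)\,dn\Big)e^\mu .$$
It satisfies
\begin{equation}\label{Slinear}
S(f\ast h)=S(f)S(h)\qquad(f\in C_c(G/K),\ h\in H_K).
\end{equation}
Indeed, by the Iwasawa decomposition we may take $f=1_{bK}$ with
$b\in Nt_\mu$. Then $(f\ast h)(g)=h(b^{-1}g)$, and a change of variable gives
$S(f\ast h)=\delta^{1/2}(t_\mu)e^\mu S(h)$. The case $h=1_K$ shows that
$\delta^{1/2}(t_\mu)e^\mu=S(f)$.

By Satake's theorem (\cite{Sa}, \cite[Theorem 4.1]{Ca}), $S$ restricts to an
algebra isomorphism $H_K\simeq\C[\Lambda]^W$. Define $A_\lambda\in H_K$ by
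$S(A_\lambda)=a_\lambda$.

\subsection{The intermediate module}\label{intermediate}
The space $H_{I,K}=C_c(I\backslash G/K)$ is an $H_K$-submodule of $C_c(G/K)$.
Multiplying the Bruhat decomposition on the right by $K$, we get
$$G=\bigcup_{\mu\in\Lambda}It_\mu K,\qquad
I_\alpha t_\mu K=It_\mu K\cup It_{s_\alpha\mu}K\quad(\alpha\in\Delta).$$
By the first equality, the functions
$$f_\mu=1_{It_\mu K},\qquad\mu\in\Lambda,$$
span $H_{I,K}$. By the second, $f_\mu+f_{s_\alpha\mu}$ is a multiple of the
characteristic function of $I_\alpha t_\mu K$, since two double cosets are
equal or disjoint. Consequently \emph{$f_\mu+f_{s_\alpha\mu}$ is left
$K_\alpha$-invariant} for all $\mu\in\Lambda$ and $\alpha\in\Delta$.

\section{The Whittaker space}

The right $H_K$-module $\Wh$ consists of the functions $\phi$ on $G$, with
compact support modulo $N$, such that
$$\phi(ngk)=\Psi(n)\phi(g)\qquad(n\in N,\ k\in K).$$
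The set $Nt_\mu K$ supports a non-zero function of this kind exactly when
$\Psi$ is trivial on $N\cap t_\mu Kt_\mu^{-1}=t_\mu N_0t_\mu^{-1}$. This holds
for $\mu\in\Lambda^{++}$ by \eqref{contract}. It fails for all other $\mu$,
because that group then contains $x_\alpha(\cO)$ for some $\alpha\in\Delta$.
So $\Wh$ has a basis $\{\phi_\mu:\mu\in\Lambda^{++}\}$, where $\phi_\mu$ is
supported on $Nt_\mu K$ and $\phi_\mu(t_\mu)=\delta^{1/2}(t_\mu)$.

The twisted Satake map $S_\Psi:C_c(G/K)\to\Wh$ is
$$S_\Psi(f)(g)=\int_Nf(ng)\overline{\Psi(n)}\,dn.$$
It is $H_K$-linear, as left translations commute with right convolution.
We can now state Theorem \ref{intro} with $j$ made explicit.

\begin{Thm}\label{main}
The linear bijection
$$j:\Wh\to\C[\Lambda]^{W,-},\qquad j(\phi_\mu)=r_\mu
\quad(\mu\in\Lambda^{++}),$$
is the only map with $j\circ S_\Psi=\alt\circ S$ on $H_{I,K}$. It satisfies
$$j(\phi\ast h)=j(\phi)\,S(h)\qquad\big(\phi\in\Wh,\ h\in H_K\big).$$
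\end{Thm}

\subsection{The twisted Satake isomorphism}
We first record a consequence.

\begin{Cor}\label{free}
One has $\phi_\rho\ast A_\lambda=\phi_{\lambda+\rho}$ for all
$\lambda\in\Lambda^+$. Hence $\Wh$ is a free $H_K$-module with generator
$\phi_\rho$, and $S_\Psi$ maps $f_\rho\ast H_K$ isomorphically onto it.
\end{Cor}

\begin{proof}
By the theorem and \eqref{weyl}, $j$ sends both $\phi_\rho\ast A_\lambda$ and
$\phi_{\lambda+\rho}$ to $r_{\lambda+\rho}$, so they are equal. Thus
$h\mapsto\phi_\rho\ast h$ takes a basis to a basis. By Lemma \ref{dominant}
below, this map is a non-zero multiple of $h\mapsto S_\Psi(f_\rho\ast h)$.
\end{proof}

The theorem rests on two lemmas, each of which treats $S$ and $S_\Psi$
together. One concerns the interior of the dominant chamber, and the other the
reflections in its walls.

\begin{Lem}\label{dominant}
Let $\mu\in\Lambda^{++}$ and $c_\mu=\vol(N_1)\,\delta^{-1/2}(t_\mu)$. Then
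$$S(f_\mu)=c_\mu e^\mu,\qquad S_\Psi(f_\mu)=c_\mu\phi_\mu .$$
\end{Lem}

\begin{proof}
The Iwahori factorization and \eqref{contract} give $It_\mu K=N_1t_\mu K$. So
for $n\in N$ we have $nt_\nu\in It_\mu K$ if and only if $\nu=\mu$ and
$n\in N_1\cdot t_\mu N_0t_\mu^{-1}=N_1$. Since $\Psi$ is trivial on $N_1$,
the integrals
$$\int_Nf_\mu(nt_\nu)\,dn\qquad\text{and}\qquad
\int_Nf_\mu(nt_\nu)\overline{\Psi(n)}\,dn$$
both equal $\vol(N_1)$ for $\nu=\mu$, and both vanish for $\nu\ne\mu$.
\end{proof}

\begin{Lem}\label{wall}
Let $\alpha\in\Delta$, and let $f\in C_c(G/K)$ be left $K_\alpha$-invariant.
Then
\begin{enumerate}
\item $S_\Psi(f)=0$;
\item $S(f)$ is fixed by $s_\alpha$, and so $\alt(S(f))=0$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Choose $u\in x_\alpha(\cO)\subset K_\alpha$ with $\Psi(u)\neq1$. The
substitution $n\mapsto un$ gives $S_\Psi(f)=\overline{\Psi(u)}\,S_\Psi(f)$.

(2) Write $s=s_\alpha$ and $N=U\rtimes x_\alpha(F)$, where $U$ is generated
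by the other positive root subgroups, so that $dn=du\,dr$ for
$n=ux_\alpha(r)$. The group $K_\alpha$ normalizes $U$ and, being compact,
preserves $du$. Hence
$$f^U(g)=\int_Uf(ug)\,du$$
is left $K_\alpha$-invariant and right $K$-invariant.

To compare the coefficients of $e^\mu$ and $e^{s\mu}$ in $S(f)$, we may assume
$m=\langle\alpha,\mu\rangle\ge0$. We claim that
\begin{equation}\label{cosets}
K_\alpha\,x_\alpha(r)t_\mu\,K=K_\alpha\,t_{s\mu}x_\alpha(r)\,K
\qquad(r\in F).
\end{equation}
For $r\in\cO$ this holds because $x_\alpha(r)$ and $\dot s$ lie in
$K_\alpha\subset K$. For $r\notin\cO$ the elements $y=x_{-\alpha}(r^{-1})$
and $y'=x_{-\alpha}(\varpi^mr^{-1})$ lie in $K_\alpha$. The identity
$$
\begin{pmatrix}1&r\\0&1\end{pmatrix}=
\begin{pmatrix}1&0\\r^{-1}&1\end{pmatrix}
\begin{pmatrix}0&r\\-r^{-1}&0\end{pmatrix}
\begin{pmatrix}1&0\\r^{-1}&1\end{pmatrix}
$$
says that $x_\alpha(r)=y\,\alpha^\vee(r)\,\dot s\,y$. Therefore
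$$x_\alpha(r)t_\mu=y\cdot\alpha^\vee(r)t_{s\mu}\cdot\dot sy',\qquad
t_{s\mu}x_\alpha(r)=y'\cdot\alpha^\vee(r)t_{s\mu}\cdot\dot sy,$$
which proves \eqref{cosets}.

Since $t_{s\mu}x_\alpha(r)=x_\alpha(\varpi^{-m}r)t_{s\mu}$, it follows that
$$\int_Nf(nt_\mu)\,dn
=\int_Ff^U\big(x_\alpha(\varpi^{-m}r)t_{s\mu}\big)\,dr
=q^{-m}\int_Nf(nt_{s\mu})\,dn.$$
On the other hand $\mu-s\mu=m\alpha^\vee$, so
$\delta^{-1/2}(t_\mu)=q^m\delta^{-1/2}(t_{s\mu})$. The two coefficients are
therefore equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $D=j\circ S_\Psi-\alt\circ S$. By \S\ref{intermediate}, Lemma \ref{wall}
applies to $f_\mu+f_{s_\alpha\mu}$, and so
$$D(f_{s_\alpha\mu})=-D(f_\mu)\qquad(\mu\in\Lambda,\ \alpha\in\Delta).$$
To show that $D$ vanishes on $H_{I,K}$, it is thus enough to show that
$D(f_\mu)=0$ for dominant $\mu$. If $\mu$ is strictly dominant, this follows
from Lemma \ref{dominant}. Otherwise $s_\alpha\mu=\mu$ for some
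$\alpha\in\Delta$, and it follows from the displayed relation. Hence
$j\circ S_\Psi=\alt\circ S$ on $H_{I,K}$.

By Lemma \ref{dominant}, every $\phi\in\Wh$ equals $S_\Psi(f)$ for some
$f\in H_{I,K}$. This gives the uniqueness of $j$. For $h\in H_K$ it also
gives, by \eqref{Slinear} and the $W$-invariance of $S(h)$,
\begin{align*}
j(\phi\ast h)&=j\big(S_\Psi(f\ast h)\big)=\alt\big(S(f)S(h)\big)\\
&=\alt\big(S(f)\big)\,S(h)=j(\phi)\,S(h).\qedhere
\end{align*}
\end{proof}

\begin{Remark}
The $W$-invariance of $S(h)$ is itself a case of Lemma \ref{wall}(2). So the
proof of Theorem \ref{main} does not depend on Satake's theorem, and quotes
only the facts in Section \ref{notations}. The bijectivity of
$H_K\to\C[\Lambda]^W$, Weyl's formula and the fact that $\rho\in\Lambda$ are
first needed in Corollary \ref{free}.
\end{Remark}

\section{The Casselman--Shalika formula}\label{CS:section}

Let $\pi$ be an irreducible generic unramified representation of $G$ with
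spherical vector $v_0$. Its Satake parameter is the element $\gamma$ of the
dual torus, unique up to $W$, such that $\pi(h)v_0=S(h)(\gamma)\,v_0$ for all
$h\in H_K$. Let $\cW$ be the image of $v_0$ under an embedding
$\pi\hookrightarrow\Ind_N^G\overline\Psi$. Then
\begin{equation}\label{eigen}
\int_Gh(y)\cW(gy)\,dy=S(h)(\gamma)\,\cW(g)\qquad(h\in H_K).
\end{equation}

\begin{Thm}[Casselman--Shalika]
For $\lambda\in\Lambda$ one has
$$
\cW(t_{\lambda+\rho})=
\begin{cases}
\delta^{1/2}(t_\lambda)\,\tr V_\lambda(\gamma)\,\cW(t_\rho)
&\text{if }\lambda\in\Lambda^+,\\
0&\text{otherwise.}
\end{cases}
$$
In particular $\cW(t_\rho)\ne0$.
\end{Thm}

\begin{proof}
We pair $\cW$ with the Whittaker space, as in \cite{G,GK}. For $\phi\in\Wh$
put
$$\ell(\phi)=\int_{N\backslash G}\phi(g)\cW(g)\,dg.$$
The volume of $N\backslash Nt_\mu K$ is
$\vol(t_\mu N_0t_\mu^{-1})^{-1}=\delta^{-1}(t_\mu)$, so
$\ell(\phi_\mu)=\delta^{-1/2}(t_\mu)\cW(t_\mu)$. The substitution
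$g\mapsto gy$ and \eqref{eigen} give $\ell(\phi\ast h)=S(h)(\gamma)\ell(\phi)$.
Applying $\ell$ to the identity $\phi_{\lambda+\rho}=\phi_\rho\ast A_\lambda$
of Corollary \ref{free}, we obtain
$$\delta^{-1/2}(t_{\lambda+\rho})\,\cW(t_{\lambda+\rho})
=a_\lambda(\gamma)\,\delta^{-1/2}(t_\rho)\,\cW(t_\rho)
\qquad(\lambda\in\Lambda^+),$$
which is the first case. For $\mu\notin\Lambda^{++}$ the character $\Psi$ is
non-trivial on $t_\mu N_0t_\mu^{-1}$, so $\cW(t_\mu)=0$. Finally, if
$\cW(t_\rho)$ were zero, then $\cW$ would vanish identically by the Iwasawa
decomposition.
\end{proof}

The usual form of the formula, for a character of conductor $\cO$, is obtained
by passing to the function $g\mapsto\cW(t_\rho g)$. As in \cite{G}, the formula
determines $\cW$ up to a scalar; we do not compute the scalar that arises when
$\cW$ is defined by Jacquet's integral.

\end{document}
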